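\documentclass[leqno,a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,amscd}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\renewcommand{\qedsymbol}{\textbf{q.e.d.}}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\DAb}{DM^{Ab}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\CH}{CH}
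\DeclareMathOperator{\cl}{cl}

\begin{document}

\title{On the conjecture of Beilinson and Bloch over function fields:
the case of hypergeometric motives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove the Beilinson--Bloch conjecture for hypergeometric motives over
$\F_q(t)$ and its Kummer extensions, in arbitrary weight and arbitrary analytic
rank. It follows that the conjecture holds, in every codimension, for all smooth
Delsarte varieties over $\F_q(t)$, including the Dwork hypersurfaces. The proof
uses the recently established Tate conjecture for Abelian varieties over finite
fields.

\medskip\noindent
Keywords: Beilinson--Bloch conjecture, hypergeometric motives, weight
structures, Dwork family.
\end{abstract}

\noindent{\footnotesize Math.\ Subj.\ Class.\ (2020): 14C25 (11G40, 11T23,
14C15, 14F42, 14G10, 19E15).}

\tableofcontents

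\setcounter{section}{-1}
\section{Introduction}

This article determines the Chow groups of \emph{hypergeometric motives} over
a rational function field of characteristic $p$, and shows that they have the
rank predicted by Beilinson \cite{B} and Bloch \cite{Bl}. For a smooth
projective variety $X$ over a global field, the prediction is
\begin{equation}\tag{BB}
\dim_\Q \CH^r(X)_{\hom} \;=\; \ord_{s=r} L\bigl(H^{2r-1}(X),s\bigr).
\end{equation}
For $r=1$ this is the conjecture of Birch and Swinnerton-Dyer. For $r\ge 2$,
the left hand side is in general not even known to be finite.

Our result applies to every smooth hypersurface of $\PP^n$ over $\F_q(t)$ whose
equation is a combination of multiplicatively independent monomials in
$t,x_0,\dots,x_n$. The example to keep in mind is the \emph{Dwork hypersurface}
\[
X_{N,d}\;:\quad x_1^N+\dots+x_N^N \;=\; N\,t^d\,x_1\cdots x_N
\qquad (N\ge 3,\ p\nmid N,\ d\ge 1).
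\]
We obtain (BB) for all $N$, $d$, $q$ and $r$. For fixed odd $N$, the ranks
which occur are unbounded.

In codimension one, results of this kind are classical. Shioda \cite{Sh} and
Ulmer \cite{U1,U2} treat curves defined by four monomials, and Berger \cite{Be}
treats further curves whose models are dominated by products of curves. In
higher codimension, Jannsen \cite[Thm.~12.16]{J} and Broe \cite[Thm.~1.1]{Br1}
reduce the problem to conjectures on cycles on a model of $X$ over the finite
field. Broe verifies these for powers of CM elliptic curves \cite{Br1}, and for
certain non-isotrivial varieties, among them some cubic hypersurfaces
\cite{Br2}. These are the results closest to ours. To our knowledge, (BB) was
open for the $X_{N,d}$, already for the tower of quintic threefolds $X_{5,d}$.

One of the missing ingredients has recently become available. The Hodge
conjecture for CM Abelian varieties is proved in the preprint \cite{O}, and by
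Milne's theorem \cite{M1} it implies the Tate conjecture for Abelian varieties
over finite fields (see \cite[Thm.~3.1]{M2}). Together with Kahn's work
\cite{Kh}, this determines the motivic cohomology of all \emph{motives of
Abelian type} over $\bar\F_p$. We quote this result, and it enters only through
Theorem~\ref{input}.

It does not formally imply (BB), even when $X$ has a model $\cX$ whose motive
is of Abelian type. Indeed, $\CH^r(X)$ is the quotient of $\CH^r(\cX)$ by the
cycles in the closed fibres. One has to show that a cycle whose
\emph{cohomology class} is supported on a singular fibre is rationally
equivalent to a \emph{cycle} supported on fibres. This would follow from the
Tate conjecture for the singular fibres. But their motives are not known to be
of Abelian type; for the Dwork pencil, they are nodal hypersurfaces of
arbitrary dimension. Moreover, we have no general resolution of singularities
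with which to improve the model.

We therefore replace the model by a \emph{relative motive} over
$\mathbb{G}_m$. The motive of $X$ is built from convolutions of Artin--Schreier
and Kummer motives. We show that the identities which create vertical classes,
namely cancellation and the Davenport--Hasse relation, already hold between
relative motives. This reduces us to convolutions whose realizations are Katz's
irreducible hypergeometric sheaves \cite{Ka1}, which have no vertical
constituents. We then prove that these convolutions are pure for the motivic
weight structure. Their fibres are not known to be of Abelian type, but their
\emph{boundary motives} at $0$ and $\infty$ are, and this suffices. The
technique of testing a boundary motive of Abelian type on its realization is
due to Wildeshaus \cite{W2,W3}. Finally, purity splits all the extensions met
along the way.

The text is arranged as follows. Section~\ref{S1} introduces motives of
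hypergeometric type and states the main result, Theorem~\ref{main}. From it we
derive (BB), the Tate conjecture, the bijectivity of the Abel--Jacobi map and
the non-degeneracy of the height pairing (Corollaries~\ref{corBB} and
\ref{corB}). Theorem~\ref{main} is proved in Section~\ref{S2}. Section~\ref{S3}
gives a combinatorial formula for the ranks, and applies it to $X_{N,d}$.

\medskip
\textbf{Conventions}: Fix primes $p\ne\ell$. Put $k=\bar\F_p$, $K=k(t)$,
$G=\Spec k[t^{\pm1}]$ and $F=\bar\Q\subset\Lambda=\bar\Q_\ell$. Every structure
morphism to $\Spec k$ is denoted $a$. The symbol $[e]$ denotes $t\mapsto t^e$,
on $G$, $\PP^1$ or $\Spec K$. Chow groups have rational coefficients. A
\emph{thick} sub-category is a full triangulated sub-category closed under
direct factors. We write $DM(S)$ for the category of constructible Beilinson
motives over $S$ with coefficients in $F$, and use the following standard facts.

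(I) The categories $DM(S)$ have the six operations and a duality $\DD$. They
are continuous with respect to limits of schemes, and invariant under finite
surjective radicial morphisms. For $S$ regular, $\Hom(\one_S,\one_S(r)[i])$ is
motivic cohomology. If $\pi$ is the quotient of a normal affine variety by a
finite group $\Gamma$, then $(\pi_*\one)^\Gamma=\one$. See \cite[Sect.~3.3, 14,
15]{CD1}. For $f:X\to\Spec K$ smooth and projective, we put $h(X)=f_*\one$, and
likewise over $k$.

(II) $DM(S)$ carries the motivic weight structure \cite{H}. Its heart consists
of the \emph{Chow motives}, \emph{i.e.}, the direct factors of finite sums of
objects $f_*\one_Y(r)[2r]$, with $f$ proper and $Y$ regular. The shift $[1]$
raises weights by one, and there are no non-zero morphisms from weights $\le0$
to weights $\ge1$. The functors $f^*,f_!$ preserve weights $\le 0$, and
$f^!,f_*$ preserve weights $\ge0$. Suppose that a thick sub-category is
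generated by a class $\mathcal{S}$ of Chow motives. Then the weight structure
restricts to it, and the Chow motives it contains are the direct factors of
finite sums of objects of $\mathcal S$ \cite[Thm.~4.3.2, Prop.~5.2.2]{Bo}.

(III) The realization $R:DM(S)\to D^b_c(S,\Lambda)$ commutes with the six
operations \cite[Sect.~7.2]{CD2}. If $S$ is of finite type over $k$, then
objects and morphisms of $DM(S)$ descend to a finite field, uniquely up to
enlarging that field. Thus, sufficiently divisible powers of Frobenius act
functorially on the cohomology of realizations. Chow motives have pure
realizations of weight zero \cite{D}. For a space $W$ with such an action,
$W^\tau$ denotes the sum of the \emph{generalized} eigenspaces whose
eigenvalues are roots of unity. The functor $W\mapsto W^\tau$ is exact.

\section{Statement of the main result}\label{S1}

We begin with the motives to which Theorem~\ref{main} applies. Let
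$\DAb\subset DM(k)$ be the thick sub-category generated by the Tate twists of
the motives of Abelian varieties. It is stable under tensor products and duals,
and contains $a_!\one_C$ for every curve $C$ over $k$. For $M\in DM(S)$ and
$A\in DM(k)$, we abbreviate $M\otimes a^*A$ to $M\otimes A$.

Let $\Xi$ be the group of continuous characters
$\varprojlim\mu_d(k)\to F^\times$ of finite order. The Kummer coverings define
motives $L_\chi\in DM(G)$, $\chi\in\Xi$, such that
\[
[e]_*\one_G=\bigoplus_{\chi^e=1}L_\chi , \qquad [e]^*L_\chi=L_{\chi^e}
\qquad(e\neq0).
\]
Fix a non-trivial character $\psi:\F_p\to F^\times$. For a function $w$ on a
$k$-scheme $S$, the covering $y^p-y=w$ and the character $\psi$ define a motive
$L_\psi(w)\in DM(S)$. The usual isomorphisms of torsors give
$L_\psi(v+w)=L_\psi(v)\otimes L_\psi(w)$ and $L_\psi(w^p)=L_\psi(w)$.

\emph{Convolution} on $DM(G)$ is defined by
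$M*M'=\mathrm{mult}_!(M\boxtimes M')$. It is a symmetric monoidal structure.
For $u\in k^\times$, let $\delta_u$ be the direct image of $\one$ under the
inclusion of the point $u$. Then $\delta_1$ is the unit, and $\delta_u*M$ is
the translate of $M$ by $u$.

\begin{Def}
Put $E_\chi=L_\psi(t)\otimes L_\chi$ and $E'_\chi=L_\psi(-1/t)\otimes L_\chi$.
For $\alpha\in\Xi^n$ and $\beta\in\Xi^m$, $n,m\ge0$, the \emph{hypergeometric
motive} is
\[
H(\alpha;\beta)=E_{\alpha_1}*\dots*E_{\alpha_n}*E'_{\beta_1}*\dots*E'_{\beta_m}
\;\in\; DM(G).
\]
We call $\alpha$ and $\beta$ \emph{disjoint} if $\alpha_i\ne\beta_j$ for all
$i,j$.
\end{Def}

\begin{Def}
(a) Let $\cH\subset DM(G)$ be the thick sub-category generated by the objects
\[
L_\chi\otimes A\qquad\text{and}\qquad
\bigl(\delta_u*H(\alpha;\beta)\bigr)\otimes A ,
\]
for all $\chi,u,\alpha,\beta$ and all $A\in\DAb$. Let $\cH_K\subset DM(K)$ be
the thick sub-category generated by the generic fibres $P_K$ of the objects
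$P\in\cH$.

(b) A Chow motive $M$ over $K$ is \emph{of hypergeometric type} if
$[d]_*M\in\cH_K$ for some $d\ge1$.
\end{Def}

\begin{Def}\label{Dels}
A closed sub-scheme $X\subset\PP^n_K$ is a \emph{Delsarte variety} if it is
defined by homogeneous polynomials $F_1,\dots,F_c\in k[t^{\pm1}][x_0,\dots,x_n]$
with the following property: the monomials in $t,x,z$ which occur in
\[
W=z_1F_1+\dots+z_cF_c
\]
have linearly independent exponent vectors in $\Q^{1+(n+1)+c}$.
\end{Def}

For example, $x_0^N+\dots+x_n^N+u\,t^d x^b=0$ is a smooth Delsarte variety
whenever $p\nmid N$, for any monomial $x^b$ of degree $N$, any $u\in k^\times$
and any $d\ge1$. In particular, so is $X_{N,d}$.

An object $M\in DM(K)$ extends to a motive $M_U$ over any small enough dense
open $U\subset G$. By continuity, realization defines a map
\[
\cl_M:\Hom(\one_K,M)\otimes_F\Lambda\longrightarrow
\varinjlim_U H^0(U,RM_U)^\tau ,
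\]
which is functorial in $M$.

\begin{Thm}\label{main}
\textup{(a)} The following are Chow motives of hypergeometric type:
$H(\alpha;\beta)_K$ for disjoint $\alpha$ and $\beta$, and $h(X)$ for every
smooth Delsarte variety $X$. The class of Chow motives of hypergeometric type
is stable under finite direct sums, direct factors, tensor products with Chow
motives in $\DAb$, and the functors $[e]^*$, $e\ge1$.

\textup{(b)} If $M$ is of hypergeometric type, then $\cl_M$ is bijective.

\textup{(c)} Let $\bar M$ be a Chow motive over $\PP^1_k$ whose generic fibre
$M$ is of hypergeometric type. Then the restriction
\[
\Hom(\one_{\PP^1},\bar M[i])\longrightarrow\Hom(\one_K,M[i])
\]
is zero for every $i\ne0$.
\end{Thm}

We postpone the proof to Section~\ref{S2}, and first draw the consequences for
varieties. Let $X_0$ be smooth and projective, of pure dimension $g$, over
$K_0=\F_q(t)$. Put $X=X_0\otimes_{K_0}K$, and \emph{assume that $h(X)$ is of
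hypergeometric type}. By Theorem~\ref{main}~(a), this holds if $X$ is a
Delsarte variety, or the product of a Delsarte variety with curves and Abelian
varieties defined over $k$. The assumption persists over every field
$\F_{q^\nu}(t^{1/d})$.

Choose a dense open $U_0\subset\mathbb G_{m,\F_q}$ over which $X_0$ has a
smooth projective model $f$, and put $\cV_r=R^{2r-1}f_*\Q_\ell(r)$.

\begin{Cor}\label{corBB}
Let $r$ be any integer.

\textup{(a)} The space $\CH^r(X_0)$ is finite dimensional, and homological and
numerical equivalence coincide on it. The Tate conjecture holds:
\[
\bigl(\CH^r(X_0)/\CH^r(X_0)_{\hom}\bigr)\otimes\Q_\ell\;\cong\;
H^{2r}\bigl(X_{\bar K},\Q_\ell(r)\bigr)^{\Gal(K_0^{\rm sep}/K_0)} .
\]

\textup{(b)} The Abel--Jacobi map is an isomorphism
\[
\CH^r(X_0)_{\hom}\otimes\Q_\ell\;\cong\; H^1(U_0,\cV_r).
\]

\textup{(c)} The Beilinson--Bloch conjecture \textup{(BB)} holds for $X_0$.
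\end{Cor}

\begin{proof}
Let $U=U_0\otimes k$, let $j:U\to\PP^1_k$ be the inclusion, and put
\[
I_r=H^1(\PP^1_k,j_*\cV_r),\qquad T_r=H^0\bigl(U,R^{2r}f_*\Q_\ell(r)\bigr).
\]
Neither space changes when $U$ shrinks. The map $I_r\to H^1(U,\cV_r)$ is
injective. Its cokernel embeds in the sum, over the points outside $U$, of the
duals of the inertia invariants of $\cV_r^\vee(1)$. These duals have weights
$\ge1$ \cite[1.8.1]{D}, so that $H^1(U,\cV_r)^\tau=I_r^\tau$.

Apply Theorem~\ref{main}~(b) to $h(X)(r)[2r]$. Since $U$ is an affine curve,
the Leray spectral sequence gives an exact sequence
\begin{equation}\label{ses}
0\longrightarrow I_r^\tau\longrightarrow\CH^r(X)\otimes\Q_\ell
\longrightarrow T_r^\tau\longrightarrow0 ,
\end{equation}
which is equivariant under $\Gal(k/\F_q)$. In particular, $\CH^r(X)$ is finite
dimensional.

Geometric monodromy is semi-simple \cite[3.4.1]{D}. Hence Poincar\'e duality
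between $T_r$ and $T_{g-r}$ is perfect, and so is its restriction to the
$\tau$-parts. By \eqref{ses}, these are spanned by cycles. Therefore
homological and numerical equivalence agree on $X$. Cycles which are
independent modulo numerical equivalence have $\Q_\ell$-independent classes.
Thus \eqref{ses} identifies $\CH^r(X)_{\hom}\otimes\Q_\ell$ with $I_r^\tau$,
and this identification is the Abel--Jacobi map.

Frobenius has finite order on the finite dimensional space $\CH^r(X)$, with
invariants $\CH^r(X_0)$. It therefore has finite order on all terms of
\eqref{ses}. Taking invariants gives (a). It also gives (b): the space
$H^0(U,\cV_r)$ has weight $-1$, so that $H^1(U_0,\cV_r)$ is the space of
invariants in $H^1(U,\cV_r)$.

Finally,
\[
L\bigl(H^{2r-1}(X_0),s+r\bigr)=\prod_{i=0}^2
\det\bigl(1-q^{-s}\mathrm{Fr}\mid H^i(\PP^1_k,j_*\cV_r)\bigr)^{(-1)^{i+1}},
\]
and the $i$-th space is pure of weight $i-1$ \cite[3.2.3]{D}. The order at
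$s=0$ is thus the multiplicity of the eigenvalue $1$ on $I_r^\tau$. As
Frobenius is semi-simple on $I^\tau_r$, this is the dimension of the
invariants. This proves (c).
\end{proof}

The next statements are further conjectures of Beilinson (for the first two,
see \cite{B}).

\begin{Cor}\label{corB}
\textup{(a)} If $2r-1\le g$, then the $(g-2r+1)$-st power of an ample class
induces an isomorphism $\CH^r(X_0)_{\hom}\cong\CH^{g-r+1}(X_0)_{\hom}$.

\textup{(b)} The $\ell$-adic height pairing between
$\CH^r(X_0)_{\hom}\otimes\Q_\ell$ and $\CH^{g-r+1}(X_0)_{\hom}\otimes\Q_\ell$
is perfect.

\textup{(c)} If $\cX_0$ is a regular projective model of $X_0$ over
$\PP^1_{\F_q}$, then $K_i(\cX_0)_\Q\to K_i(X_0)_\Q$ is zero for all $i>0$.
\end{Cor}

\begin{proof}
Part (a) follows from Corollary~\ref{corBB}~(b) and the hard Lefschetz theorem
\cite[4.1.1]{D}. The pairing in (b) is the restriction to Frobenius invariants
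of the perfect pairing $I_r\times I_{g-r+1}\to\Q_\ell$. It stays perfect
because the eigenvalue $1$ is semi-simple. Part (c) follows from
Theorem~\ref{main}~(c), applied to the twists of the direct image of
$\one_{\cX_0\otimes k}$ on $\PP^1_k$, and from the injectivity of
$K_i(X_0)_\Q\to K_i(X)_\Q$.
\end{proof}

\section{Proof of the main result}\label{S2}

The arithmetic input is the following. Let $B$ be an Abelian variety over a
finite field. Then the Tate conjecture holds for $B$ in all codimensions
(\cite{O} and \cite{M1}; see \cite[Thm.~3.1]{M2}). Consequently, by
\cite[Thm.~1.10, Cor.~2.2]{Kh}, rational and numerical equivalence agree on
$B$, and $K_i(B)_\Q=0$ for $i>0$. We use these results in the following form.

\begin{Thm}\label{input}
For every $A\in\DAb$, realization induces an isomorphism
\[
\Hom(\one,A)\otimes_F\Lambda\;\cong\; H^0(RA)^\tau .
\]
In particular, $RA=0$ implies $A=0$.
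\end{Thm}

\begin{proof}
Both sides are cohomological functors of $A$. We may thus assume
$A=h(B)(r)[i]$, for an Abelian variety $B$. If $i\ne2r$, then the left side
vanishes by the above, and the right side vanishes for reasons of weight. If
$i=2r$, then the map is injective since rational and numerical equivalence
agree. It is surjective by the Tate conjecture and the semi-simplicity of
Frobenius on the cohomology of $B$. For the last claim, apply injectivity to
$\mathrm{id}_A\in\Hom(\one,A^\vee\otimes A)$.
\end{proof}

The last claim of Theorem~\ref{input} is known independently of the Tate
conjecture \cite{W2}.

We shall need some elementary identities. The Artin--Schreier covering of
$\A^1$ is again an affine line. Hence the indecomposable motive
$a_!\one_{\A^1}=\one(-1)[-2]$ is the direct sum of the $a_!L_{\psi'}(x)$, over
all characters $\psi'$ of $\F_p$. The trivial character contributes a non-zero
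summand, so $a_!L_\psi(x)=0$ on $\A^1$. By base change and localization, for
any function $w$ on a scheme $S$,
\begin{equation}\label{orth}
pr_!\,L_\psi(zw)=i_*\one_{\{w=0\}}(-1)[-2] .
\end{equation}
Here $pr:S\times\A^1\to S$ is the projection, $z$ is the coordinate on $\A^1$,
and $i$ is the inclusion of $\{w=0\}$. Base change and the projection formula
also give, for $M,M'\in DM(G)$ and $e\in\Z$,
\begin{equation}\label{conv}
\begin{aligned}
(M*M')\otimes L_\chi&=(M\otimes L_\chi)*(M'\otimes L_\chi),\\
[e]_!(M*M')&=[e]_!M*[e]_!M',\\
a_!(M*M')&=a_!M\otimes a_!M',\\
M*L_\chi&=L_\chi\otimes a_!(M\otimes L_{\chi^{-1}}).
\end{aligned}
\end{equation}

\begin{Lem}\label{gen}
\textup{(a)} We have $a_!\cH\subset\DAb$. The category $\cH$ is stable under
convolution, under $[-1]_*$, and under tensor products with the $L_\chi$.

\textup{(b)} The category $\cH$ is generated by the $L_\chi\otimes A$ and the
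$(\delta_u*H(\alpha;\beta))\otimes A$, where $\alpha$ and $\beta$ are disjoint,
and $A$ is a Chow motive in $\DAb$.
\end{Lem}

\begin{proof}
(a) The motives $a_!L_\chi$, $a_!E_\chi$ and $a_!E'_\chi$ are direct factors of
$a_!\one_C$ for suitable curves $C$. Also,
$[-1]_*E_\chi=\delta_{-1}*E'_{\chi^{-1}}$. All claims can now be checked on
generators, using \eqref{conv}.

(b) The motive $E_1*E'_1$ is the direct image with compact support of
$L_\psi(x(1-1/t))$ under $G\times G\to G$, $(x,t)\mapsto t$. Add the locus
$x=0$, apply \eqref{orth}, and tensor with $L_\chi$. This gives an exact
triangle
\[
L_\chi[-1]\longrightarrow E_\chi*E'_\chi\longrightarrow\delta_1(-1)[-2]
\longrightarrow L_\chi .
\]
Suppose that $\chi$ occurs in both $\alpha$ and $\beta$. Delete it once from
each, to obtain $\alpha'$ and $\beta'$, and convolve the triangle with
$H(\alpha';\beta')$. By (a) and \eqref{conv}, $H(\alpha;\beta)$ is an extension
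of $H(\alpha';\beta')(-1)[-2]$ by an object $L_\chi\otimes A$, with $A\in\DAb$.
We conclude by induction on the length of $\alpha$, since $\DAb$ is generated
by Chow motives.
\end{proof}

Next comes the Davenport--Hasse relation for relative motives. For sheaves, see
\cite[Sect.~8.9]{Ka1}. For motives over a point, see \cite{OY}; the use of
symmetric powers in this context goes back to Terasoma.

\begin{Prop}\label{DH}
The category $\cH$ is stable under $[e]_!$, for every $e\in\Z$.
\end{Prop}

\begin{proof}
We have $[0]_!M=\delta_1\otimes a_!M$. By Lemma~\ref{gen}~(a), this settles
$e=0$ and $e=-1$. So assume that $e=p$, or that $e\ge2$ is prime to $p$. Every
$\chi$ is of the form $\rho^e$, and then
\begin{equation}\label{tw}
[e]_!(M\otimes L_\chi)=[e]_!M\otimes L_\rho .
\end{equation}
In view of \eqref{conv} and Lemma~\ref{gen}~(a), it suffices to show that
$[e]_!E_1\in\cH$. The morphism $[p]$ is radicial and $[p]^*E_1=E_1$. Hence
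$[p]_!E_1=E_1$.

Now let $e$ be prime to $p$. Write $\Sym^n$ for symmetric powers with respect
to convolution. The elementary symmetric functions $\sigma_1,\dots,\sigma_n$
identify $G^n/\mathfrak S_n$ with $\A^{n-1}\times G$. For $b\ge1$, the motive
$L_\psi(t^b)^{\boxtimes n}$ is, equivariantly, the pull-back of $L_\psi(s_b)$
from this quotient, where $s_b=\sum t_i^b$. By (I) and the projection formula,
\begin{equation}\label{sym}
\Sym^nL_\psi(t^b)=\sigma_{n,!}\,L_\psi(s_b).
\end{equation}
Take $b=1$ and $n\ge2$. Then $s_1=\sigma_1$ is a coordinate on $\A^{n-1}$, so
the right hand side vanishes. Twisting by $L_\chi$, we get $\Sym^nE_\chi=0$ for
all $\chi$ and all $n\geq2$.

We compute $\Sym^eQ$ in two ways, where
\[
Q=[e]_!L_\psi(t^e)=\bigoplus_{\chi^e=1}E_\chi .
\]
By the vanishing just proved, $\Sym^eQ$ is the convolution of the $e$ summands
$E_\chi$. In particular, it lies in $\cH$. On the other hand, Newton's
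identities for $n=e$ read
\[
s_e=c\,\sigma_e+v(\sigma_1,\dots,\sigma_{e-1}),\qquad c=(-1)^{e-1}e\in k^\times ,
\]
for some polynomial $v$. Hence \eqref{sym} gives
\[
\Sym^eQ=[e]_!L_\psi(ct)\otimes A,\qquad A=a_!L_\psi(v)\in DM(k).
\]
Apply $a_!$ to both expressions. On $G$ we have $a_!L_\psi(ct)=\one[-1]$, whence
$A[-1]=\bigotimes_{\chi^e=1}a_!E_\chi$. Thus $A\in\DAb$, and $RA$ is of
dimension one. The trace of $\mathrm{id}_A$ is therefore $\pm1$, and $\one$ is
a direct factor of $A\otimes A^\vee$. It follows that $[e]_!L_\psi(ct)\in\cH$.
The motive $[e]_!E_1$ is a translate of this one.
\end{proof}

The following is a motivic form of the familiar point count by Gauss sums
(compare \cite{BCM}). No smoothness is assumed.

\begin{Prop}\label{geom}
Let $F_1,\dots,F_c$ be as in Definition~\ref{Dels}. Let
$\cX\subset\PP^n\times G$ be their zero scheme, and $f:\cX\to G$ the
projection. Then $[d]_!f_!\one_\cX\in\cH$ for some $d\ge1$.
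\end{Prop}

\begin{proof}
Stratify $\PP^n$ by its torus orbits $O$. On each of them, normalize one of the
non-zero coordinates to be $1$. By \eqref{orth}, the direct image with compact
support of $L_\psi(W)$ under $O\times G\times\A^c\to O\times G$ is the
extension by zero of $\one_{\cX\cap(O\times G)}(-c)[-2c]$. Stratify $\A^c$ by
torus orbits as well. We see that $f_!\one_\cX(-c)$ lies in the thick
sub-category generated by finitely many motives
\[
t_!\,L_\psi(w).
\]
Here $T$ is a torus, $t:T\to G$ is a character, and $w=\sum_{i=1}^b c_im_i$ is
the restriction of $W$ to $T$, with $c_i\in k$ and characters $m_i$.

The $m_i$ are linearly independent. Indeed, they are obtained from some of the
monomials of $W$ by forgetting the exponent of the normalized coordinate. By
homogeneity of the $F_j$, that exponent is a linear function of the others.

Complete the $m_i$ to a basis $m_1,\dots,m_\nu$ of a sub-lattice of finite index
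of the character lattice of $T$, and put $c_i=0$ for $i>b$. Then
$\varphi=(m_1,\dots,m_\nu):T\to G^\nu$ is an isogeny. For every sufficiently
divisible $d$, we have $t^d=\prod m_i^{\gamma_i}$ with $\gamma_i\in\Z$. By the
theorem of elementary divisors, $\varphi$ is a product of maps $[e_i]$, up to
isomorphisms of tori. Hence $\varphi_*\one$ is a finite direct sum of motives
$L_{\chi_1}\boxtimes\dots\boxtimes L_{\chi_\nu}$. By the projection formula,
$[d]_!t_!L_\psi(w)$ is the corresponding direct sum of the convolutions
\[
[\gamma_1]_!\bigl(L_\psi(c_1t)\otimes L_{\chi_1}\bigr)*\dots*
[\gamma_\nu]_!\bigl(L_\psi(c_\nu t)\otimes L_{\chi_\nu}\bigr).
\]
Each $L_\psi(c_it)\otimes L_{\chi_i}$ is either $L_{\chi_i}$ or a translate of
$E_{\chi_i}$. By Proposition~\ref{DH} and Lemma~\ref{gen}~(a), the convolutions
lie in $\cH$. One value of $d$ works for all strata.
\end{proof}

Our next aim is to prove that the generators in Lemma~\ref{gen}~(b) are Chow
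motives. Note that tensoring with $L_\chi$, with $L_\psi(w)$, or with a Chow
motive over $k$ preserves both weights $\le0$ and weights $\ge0$. Indeed, each
of these functors is a direct factor of a sum of functors $\pi_*\pi^*(r)[2r]$,
with $\pi$ smooth and proper.

Define the Fourier transforms on $DM(\A^1)$ by
\[
\Phi^\pm(M)=pr_{2,!}\bigl(pr_1^*M\otimes L_\psi(\pm xy)\bigr).
\]
Motivic Fourier transforms are studied in \cite{CHS} and \cite{Z}. We need only
the following, for which we recall Verdier's adjunction argument.

\begin{Lem}\label{Four}
The functors $\Phi^\pm$ preserve Chow motives, and
$\DD\,\Phi^+(M)\cong\Phi^-(\DD M)(1)[2]$.
\end{Lem}

\begin{proof}
Let $\Phi^\pm_*$ be defined with $pr_{2,*}$ in place of $pr_{2,!}$. By base
change and \eqref{orth}, $\Phi^\mp\Phi^\pm M\cong M(-1)[-2]$. So $\Phi^\mp$ is
an equivalence, and its right adjoint is its inverse $\Phi^\pm(1)[2]$. Since
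$pr_i^!=pr_i^*(1)[2]$, that right adjoint is also $\Phi^\pm_*(1)[2]$. Hence
$\Phi^\pm\cong\Phi^\pm_*$. By (II), $\Phi^\pm$ preserves weights $\le0$, and
$\Phi^\pm_*$ preserves weights $\ge0$. Finally,
$\DD\,\Phi^+(M)=\Phi^-_*(\DD M)(1)[2]$.
\end{proof}

\begin{Thm}[{Katz \cite[Thm.~8.4.2]{Ka1}}]\label{Katz}
Let $\alpha\in\Xi^n$ and $\beta\in\Xi^m$ be disjoint, with $n+m\ge1$. Then
$RH(\alpha;\beta)=\cF[1-n-m]$, for a sheaf $\cF$ of generic rank $\max(n,m)$.
This sheaf is a \emph{middle extension}, i.e., it is the direct image of its
restriction to any dense open subset of $G$. The tame part of its local
monodromy at $\infty$ is a successive extension of the $RL_{\beta_j}$.
\end{Thm}

\begin{Thm}\label{pure}
Let $\alpha$ and $\beta$ be disjoint, and put $H=H(\alpha;\beta)$. Then $H$ is
a Chow motive over $G$, and $\DD H$ is the convolution of the $\DD E_{\alpha_i}$
and the $\DD E'_{\beta_j}$. Consequently,
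\begin{equation}\label{Kun}
a_*H\;\cong\;\bigotimes_i a_*E_{\alpha_i}\otimes\bigotimes_j a_*E'_{\beta_j}
\;\in\;\DAb .
\end{equation}
\end{Thm}

\begin{proof}
Formula \eqref{Kun} follows from the description of $\DD H$, from \eqref{conv},
and from $a_*=\DD\, a_!\,\DD$. We prove the first two claims by induction on
$n+m$. They are clear for $H=\delta_1$.

The claims are unaffected by translations, by $[-1]_*$ and by tensor products
with the $L_\chi$. We may therefore assume $n\ge1$ and $\alpha_n=1$. Then
$H=P*E_1$, where $P=H(\alpha_1,\dots,\alpha_{n-1};\beta)$, and no $\beta_j$ is
trivial.

Let $\bar\jmath:G\to\PP^1$ be the inclusion, and consider the exact triangle
\begin{equation}\label{bdry}
a_!P\longrightarrow a_*P\longrightarrow
i_0^*\bar\jmath_*P\oplus i_\infty^*\bar\jmath_*P\longrightarrow a_!P[1].
\end{equation}
The first two terms lie in $\DAb$, by Lemma~\ref{gen}~(a) and the induction
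hypothesis. Hence the boundary motive $i_\infty^*\bar\jmath_*P$ lies in $\DAb$.
Its realization is the cohomology of the inertia group at $\infty$, with
coefficients in the generic stalk of $RP$. This is zero: either $P=\delta_1$,
or Theorem~\ref{Katz} shows that the trivial character does not occur in that
stalk. By Theorem~\ref{input},
\[
i_\infty^*\bar\jmath_*P=0 .
\]

Put $P'=[-1]^*P$, and let $j:G\to\A^1$ be the inclusion. We have just shown
that $j_!P'\cong j_*P'$. Since $P'$ is a Chow motive, the left side has weights
$\le0$ and the right side has weights $\ge0$. Thus $j_!P'$ is a Chow motive,
and its dual is $j_!\DD P'$. The substitution $x\mapsto1/x$ in the definition
of convolution gives
\[
H=P*E_1=j^*\Phi^+(j_!P').
\]
By Lemma~\ref{Four}, this is a Chow motive, and
\[
\DD H=j^*\Phi^-(j_!\DD P')(1)[2]=\DD P*L_\psi(-t)(1)[2]=\DD P*\DD E_1 .
\qedhere
\]
\end{proof}

The last ingredient is a version, for relative Chow motives, of the weight
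argument of Jannsen \cite[Sect.~12]{J} and Broe \cite{Br1}. The motive is
allowed to have singular fibres.

\begin{Prop}\label{crit}
Let $P$ be a Chow motive over $G$. Assume that $a_*P\in\DAb$, and that the
cohomology sheaves of $RP$ are middle extensions. Then $\cl_{P_K}$ is
bijective, and its target equals $H^0(G,RP)^\tau$.
\end{Prop}

\begin{proof}
Let $U\subset G$ be dense and open, with complement $i:Z\to G$. Consider
\[
\begin{CD}
\Hom(\one_G,P)\otimes_F\Lambda @>>> \Hom(\one_U,P_U)\otimes_F\Lambda\\
@VVV @VVV\\
H^0(G,RP)^\tau @>>> H^0(U,RP)^\tau .
\end{CD}
\]
The left arrow is bijective, by Theorem~\ref{input} applied to $a_*P$. The
upper arrow is surjective: its cokernel embeds in
$\Hom(\one_Z,i^!P[1])\otimes_F\Lambda$, and $i^!P[1]$ has weights $\ge1$.

The lower arrow is surjective because $H^1(Z,i^!RP)$ has weights $\ge1$. To see
that it is injective, let $\cF^b$ denote the cohomology sheaves of $RP$. For
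the affine curves $S=G$ and $S=U$, there are compatible exact sequences
\[
0\longrightarrow H^1(S,\cF^{-1})\longrightarrow H^0(S,RP)\longrightarrow
H^0(S,\cF^0)\longrightarrow0 .
\]
For a middle extension, restriction from $G$ to $U$ is bijective on $H^0$ and
injective on $H^1$, by the Leray spectral sequence of $U\to G$.

It follows that all four arrows are bijective. Now pass to the limit over $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(a) The first claim follows from Theorem~\ref{pure} and
Proposition~\ref{geom}. By Proposition~\ref{DH}, if $[d]_*M\in\cH_K$, then the
same holds for every multiple of $d$. This gives stability under direct sums.
Stability under direct factors and under tensor products with Chow motives in
$\DAb$ is clear. Lastly,
\[
[de]_*[e]^*M=\bigoplus_{\chi^e=1}[d]_*(M\otimes L_\chi),
\]
and as in \eqref{tw}, each summand is of the form $[d]_*M\otimes L_\rho$.

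\smallskip
For (b) and (c), we may replace $M$ by $[d]_*M$, and $\bar M$ by $[d]_*\bar M$.
These are again Chow motives, and the groups and maps in question do not
change. So assume $M\in\cH_K$.

Let $\mathcal S$ be the class of generators from Lemma~\ref{gen}~(b), omitting
the $\delta_u\otimes A$, whose generic fibres are zero. By Theorems~\ref{Katz}
and \ref{pure}, every object of $\mathcal S$ satisfies the hypotheses of
Proposition~\ref{crit}; for the $L_\chi\otimes A$ this is immediate. In
particular, $\cH_K$ is generated by the generic fibres of the objects of
$\mathcal S$, and these are Chow motives. Since $M$ is a Chow motive, (II)
shows that there is a \emph{split} monomorphism
\[
\iota:M\longrightarrow P_K ,
\]
where $P$ is a finite direct sum of objects of $\mathcal S$.

(b) By Proposition~\ref{crit}, $\cl_{P_K}$ is bijective. So is its direct
factor $\cl_M$.

(c) We extend $P$ to $\PP^1$ by the method of \cite[Sect.~1]{W1}. Let $i$ be
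the inclusion of $\{0,\infty\}$. By the triangle \eqref{bdry} for the present
$P$, both components of $B=i^*\bar\jmath_*P$ lie in $\DAb$. By (II), there is a
weight filtration $B_{\le0}\to B\to B_{\ge1}$ with components in $\DAb$. Define
$\bar P$ by an exact triangle
\[
\bar P\longrightarrow\bar\jmath_*P\longrightarrow i_*B_{\ge1}
\longrightarrow\bar P[1].
\]
Then $\bar\jmath^*\bar P=P$. Further, $i^*\bar P=B_{\le0}$ has weights $\le0$,
and $i^!\bar P=B_{\ge1}[-1]$ has weights $\ge0$. The two localization triangles
show that $\bar P$ is a Chow motive. So $a_*\bar P$ is a Chow motive, and it
lies in $\DAb$ by construction. Theorem~\ref{input} and purity give
\[
\Hom(\one_{\PP^1},\bar P[b])=0\qquad\text{for all }b\ne0 .
\]
The morphism $\iota$ extends over a dense open subset of $\PP^1$, with
complement $i'$, say. The obstruction to extending it to a morphism
$\bar M\to\bar P$ lies in $\Hom(i'^*\bar M,i'^!\bar P[1])$, which vanishes by
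(II). Hence, for $b\neq0$, the image of $\Hom(\one_{\PP^1},\bar M[b])$ in
$\Hom(\one_K,M[b])$ is killed by $\iota$. As $\iota$ is split injective, that
image is zero.
\end{proof}

\section{Ranks in the Kummer tower}\label{S3}

For the motives $H(\alpha;\beta)$, the ranks can be read off from the
parameters. The result extends to arbitrary weight Shioda's algorithm \cite{Sh}
for Delsarte surfaces.

Choose an isomorphism $\Xi\cong\Z_{(p)}/\Z$, and write $\Xi$ additively. For
$0\ne x\in\Q/\Z$, put $B_1(x)=\langle x\rangle-\frac12$, where
$\langle x\rangle$ is the representative of $x$ between $0$ and $1$. Let
$\alpha\in\Xi^n$ and $\beta\in\Xi^m$ be disjoint, with $n+m=2r\ge2$. Put
\[
M(\alpha;\beta)=H(\alpha;\beta)_K(r)[2r].
\]
The realization of this motive is concentrated in degree $-1$. All its cycles
are therefore homologically trivial.

\begin{Def}
An element $\xi\in\Xi$ is \emph{balanced} if all $\alpha_i+\xi$ and
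$\beta_j+\xi$ are non-zero, and if
\[
\sum_{\nu=0}^{f-1}\Bigl(\sum_iB_1\bigl(up^\nu(\alpha_i+\xi)\bigr)
-\sum_jB_1\bigl(up^\nu(\beta_j+\xi)\bigr)\Bigr)=0
\]
for all $u\in(\Z/e)^\times$. Here $e$ is the least common denominator of $\xi$,
the $\alpha_i$ and the $\beta_j$, and $f$ is the order of $p$ modulo $e$.
\end{Def}

\begin{Thm}\label{rank}
For every $d\ge1$, the dimension of the Chow group
$\Hom\bigl(\one_K,[d]^*M(\alpha;\beta)\bigr)$ equals the number of balanced
elements $\xi$ with $d\xi=0$.
\end{Thm}

\begin{proof}
We have
$[d]_*[d]^*M(\alpha;\beta)=\bigoplus_{d\xi=0}M(\alpha+\xi;\beta+\xi)$. By
Proposition~\ref{crit} and \eqref{Kun}, the contribution of $\xi$ is the
dimension of the $\tau$-part of the line
\[
\Bigl(\bigotimes_iH^1(G,RE_{\alpha_i+\xi})\otimes
\bigotimes_jH^1(G,RE'_{\beta_j+\xi})\Bigr)(r).
\]
Each factor has weight one if its character is non-trivial, and weight two
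otherwise. So the contribution is zero unless all characters are non-trivial.

Assume that they are, and put $q=p^f$. Up to a root of unity, the Frobenius of
$\F_q$ acts on the line by
\[
J=q^{-r}\prod_i g(\alpha_i+\xi)\prod_j g(-\beta_j-\xi),
\]
where $g$ denotes the Gauss sum. The number $J$ has absolute value one at all
places not above $p$. By Kronecker's theorem, it is a root of unity if and only
if it is a unit at all places above $p$. By Stickelberger's theorem, each such
place determines a $u\in(\Z/e)^\times$ such that $g(x)$ has valuation
$\sum_{\nu=0}^{f-1}\langle up^\nu x\rangle$ for every $x$, the valuation of $p$
being one. Every $u$ occurs. The valuations of $J$ are thus exactly the sums in
the definition of a balanced element.
\end{proof}

\begin{Cor}
Let $N=2r+1\ge3$ be prime to $p$, and let $d=p^b+1$ with $b\ge1$. Then, over
$K=\bar\F_p(t)$,
\[
d-N\;\le\;\dim_\Q\CH^r(X_{N,d})_{\hom}\;<\;\infty .
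\]
\end{Cor}

\begin{proof}
Finiteness follows from \eqref{ses}. For the lower bound, take
\[
\alpha=\Bigl(\frac1N,\dots,\frac{N-1}N\Bigr),\qquad\beta=(0,\dots,0)\in\Xi^{N-1},
\]
and let $\cF$ be the sheaf from Theorem~\ref{Katz}. If $N\xi\ne0$, then the
distribution relation for $B_1$ turns the condition of being balanced into
\[
\sum_{\nu=0}^{f-1}\bigl(B_1(up^\nu N\xi)-N\,B_1(up^\nu\xi)\bigr)=0 .
\]
If moreover $d\xi=0$, then $p^b\xi=-\xi$. Since $B_1$ is odd, shifting $\nu$ by
$b$ changes the sign of the sum, which therefore vanishes. So at least $d-N$
balanced elements are killed by $d$.

Consider the sheaf $\cV_r\otimes\Lambda$ of $X_{N,1}$. Let $\cG$ be its direct
factor fixed by the group $\{\zeta\in\mu_N^N:\prod\zeta_i=1\}$. By
\cite[Sect.~5]{Ka2}, over a finite field and on a dense open subset, $\cG$ is
the tensor product of $[N]^*\cF(N-1)$ with a geometrically constant sheaf of
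rank one. Both $\cG$ and $[N]^*\cF(N-1)$ carry perfect pairings with values in
$\Lambda(1)$: the first by Poincar\'e duality, and the second by
Theorem~\ref{pure}, since $\alpha$ and $\beta$ are stable under $x\mapsto-x$.
Comparing determinants, we see that the constant twist has finite order. It
therefore does not affect $\tau$-parts.

By the proof of Corollary~\ref{corBB}, the dimension of
$\CH^r(X_{N,d})_{\hom}$ is at least that of
$H^1\bigl(U,[Nd]^*\cF(N-1)\bigr)^\tau$, for $U$ small enough. By
Theorems~\ref{main}~(b) and \ref{rank}, the latter is the number of balanced
elements killed by $Nd$. This number is at least $d-N$.
\end{proof}

\end{document}
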